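\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bze}{\boldsymbol{\zeta}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mk}{\langle\kappa^2\rangle}
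\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Instability of Alfv\'en Waves]{Spectral and Nonlinear Instability of Alfv\'en Waves of Arbitrary Amplitude and Profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies the stability of the exact nonlinear Alfv\'en waves of ideal compressible magnetohydrodynamics. We prove that every periodic plane Alfv\'en wave is spectrally and nonlinearly unstable, whatever its amplitude, its profile and the sound speed. We also prove spectral instability of three-dimensional periodic Alfv\'en waves without closed field lines, unless the magnetic tension $K=B\cdot\nabla B$ satisfies $K\cdot\curl K\equiv0$. If the sound speed does not exceed the speed of a plane wave, then perturbations depending only on the direction of propagation already produce density fluctuations of order one. The proofs compare the growth exponents of an ordinary differential system near the imaginary axis and far from it. They use no small parameter in the wave.
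\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider the equations of ideal compressible magnetohydrodynamics,
\begin{equation}\label{mhd}
\begin{gathered}
\rho_t+\dv(\rho u)=0,\qquad H_t=\curl(u\times H),\qquad \dv H=0,\\
\rho(u_t+u\cdot\nabla u)+\nabla\big(p(\rho)+\tfrac12|H|^2\big)=H\cdot\nabla H,
\end{gathered}
\end{equation}
for the density $\rho$, velocity $u$ and magnetic field $H$ of a plasma in $\R^3$. The pressure $p$ is smooth and $dp/d\rho>0$. If $B$ is any divergence-free field of unit length, then
\begin{equation}\label{wave}
(\rho,u,H)=(1,B,B)
\end{equation}
is an exact steady solution. In the frame where the mean velocity vanishes, it travels along the mean field without changing shape. These solutions are the finite-amplitude \emph{Alfv\'en waves} \cite{BH}. They describe much of the fluctuation in the solar wind \cite{BD}, including the large folds of the field seen near the Sun \cite{Kas}.

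Chandrasekhar \cite{Cha} showed that in an incompressible fluid the states $u=H$ are linearly stable. Galeev and Oraevskii \cite{GO} found that in a compressible fluid a weak Alfv\'en wave can decay into a sound wave and a backward Alfv\'en wave. This \emph{parametric decay} has since been studied in two ways.

The first is exact, and applies to the monochromatic, circularly polarized wave. For that wave the linearized equations have constant coefficients in a rotating frame. Derby \cite{Der} and Goldstein \cite{Gol} derived the dispersion relation, and Ruderman and Simpson \cite{RS} proved that it has unstable roots for all amplitudes and sound speeds. Oblique perturbations of the same wave are studied in \cite{VG}.

The second approach treats other profiles by approximation or computation. Cohen and Dewar \cite{CD} considered weak incoherent waves. Malara and Velli \cite{MV} treated nearly monochromatic waves by an expansion and broadband waves numerically. There are simulations of arc-polarized waves \cite{DZ} and of folded fields \cite{Ten}. These works suggest that decay is not peculiar to the monochromatic wave. To our knowledge it has remained open whether \emph{every} periodic Alfv\'en wave is unstable, and no proof was available for a general profile at any amplitude.

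The goal of this paper is to answer this question. We show that every periodic plane wave is spectrally unstable, and nonlinearly unstable in Sobolev spaces, for every sound speed. For periodic waves depending on all three coordinates we obtain spectral instability under one explicit condition: the quantity $K\cdot\curl K$, with $K=B\cdot\nabla B$, is nonzero on a set of positive measure of non-closed field lines. For plane waves we also define an index, independent of the profile, that detects growing normal modes depending only on the direction of propagation. It detects them whenever sound is no faster than the wave.

Our method comes from the work of Jones, Marangell, Miller and Plaza on superluminal Klein--Gordon wavetrains \cite[\S7.1]{JMMP}. They use an exponential substitution of Scott \cite{Sco} to reach Hill's equation, which has an open gap by Borg's theorem \cite{Borg}. In the gap, one Floquet solution grows. Far to the right in the spectral plane, all solutions decay in the same direction, because every signal falls behind the wave. Some multiplier must cross the unit circle in between, and this gives unstable spectrum.

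We find the same situation along each field line of an Alfv\'en wave. Perturbations that oscillate rapidly across the field do not excite the fast magnetosonic waves, and the three moving families that remain all fall behind. However, the system has order three, its coefficient need not be periodic, and Hill's theory is unavailable. We replace Borg's theorem by a Poisson inequality for a growth exponent, in the spirit of Herman \cite{Her} and Kotani \cite{Kot}. The reduction to a field line is the ballooning approximation of plasma physics; see \cite{CHT}, and \cite{HL,FV} for equilibria with flow. What is new is that the reduced system is unstable for every coefficient of positive mean square. Recent instability proofs for periodic waves in other fluid models \cite{BCMV,BFM,NRS} expand in the amplitude, which we never do.

In \S\ref{s:structure} we describe the waves and the curvature of their field lines. In \S\ref{s:spectral} we set up the spectral problem and reduce it to ordinary differential equations. These are put in a common form in \S\ref{s:system} and analyzed in \S\ref{s:matrix}. Spectral instability is proved in \S\ref{s:3d}, the index is introduced in \S\ref{s:index}, and nonlinear instability is proved in \S\ref{s:nonlinear}. The results are collected in \S\ref{s:summary}. Extensions, and the cases we leave open, are in \S\ref{s:ext}.

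\subsection*{On notation}
A prime denotes $B\cdot\nabla$, which is the derivative in arclength $s$ along field lines. Coordinates are $(x_1,x_2,z)$. Unlabelled norms of functions are $L^2$ norms. Boldface letters denote the vectors and matrices of the reduced systems, and calligraphic letters denote operators.

\section{Structure of Alfv\'en waves}\label{s:structure}

\subsection{Basic assumptions}
By scaling we take the density and the field strength equal to $1$. The case $u=-H$ follows from the symmetry $H\mapsto-H$.

\begin{assumption}\label{ass}
The field $B:\R^3\to\R^3$ is smooth with bounded derivatives of all orders, $\dv B=0$ and $|B|=1$. The squared sound speed $\beta=(dp/d\rho)(1)$ is any positive number.
\end{assumption}

\begin{definition}[periodic plane wave]
A \emph{periodic plane wave} is a field
\begin{equation}\label{plane}
B=(\eta\cos\phi(s),\ \eta\sin\phi(s),\ \mu),\qquad s=z/\mu,
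\end{equation}
where $\eta,\mu>0$, $\eta^2+\mu^2=1$, and $e^{i\phi}$ is smooth, nonconstant and $T$-periodic.
\end{definition}

The wave crosses the fluid at speed $\mu$, and its relative amplitude is $\eta/\mu$. Up to a rigid motion, \eqref{plane} includes all propagating periodic Alfv\'en waves that depend on one coordinate. The monochromatic wave is the case of constant $\phi'$.

\subsection{Curvature of field lines}
Put $K=B'$, so that $K\cdot B=0$. A \emph{conormal} along a field line $x(s)$ is a nonzero solution of
\begin{equation}\label{conormal}
k_i'=-\textstyle\sum_j(\partial_iB_j)k_j,\qquad k\cdot B=0.
\end{equation}
The differential equation preserves the constraint. If $S'=0$ and $\nabla S\neq0$, then $\nabla S$ is a conormal. Define
\begin{equation}\label{kappa}
N=\frac{B\times k}{|k|},\qquad \kappa=K\cdot N,\qquad
\mk=\limsup_{L\to\infty}\frac1L\int_0^L\kappa^2\,ds .
\end{equation}
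Both $\kappa$ and $\kappa'$ are bounded, because $(k/|k|)'$ is bounded.

\begin{definition}[active field line]
A field line with a conormal is \emph{active} if the line is not a closed curve in $\R^3$ and $\mk>0$.
\end{definition}

\begin{proposition}\label{p:active}
\textup{(i)} Every periodic plane wave has an active field line with $1\le|k|\le1/\mu$.

\textup{(ii)} Let $B$ be periodic with respect to a lattice in $\R^3$. Suppose the points where $K\cdot\curl K\ne0$ and whose field line is not closed form a set of positive measure. Then there is an active field line.
\end{proposition}

\begin{proof}
(i) No field line is closed, since $\mu>0$. The function $S=x_1-\mu^{-1}\int B_1\,dz$ has $S'=0$, so $k=(1,0,-B_1/\mu)$ is a conormal. It gives $\kappa=B_2'/(\mu|k|)$. This is periodic, and it is not identically zero because $e^{i\phi}$ is nonconstant.

(ii) Let $G=K\cdot(B\times k)=|k|\kappa$. Suppose $G=0$ at a point where $K\neq0$. We may scale $k$ so that $k=K$ there. Differentiating $B\cdot K=0$ gives $\sum_jK_j\nabla B_j=-\sum_jB_j\nabla K_j$. Hence, at that point,
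\[
G'=\Big(K'+\sum_jK_j\nabla B_j\Big)\cdot(B\times K)=(\curl K\times B)\cdot(B\times K)=-K\cdot\curl K .
\]
So $\kappa$ and $\kappa'$ cannot both vanish where $K\cdot\curl K\ne0$.

Let $\Theta(x)$ be the minimum of $\int_0^1\kappa^2ds$ over all conormals along the line starting at $x$. This function is continuous and periodic, and it is positive wherever $K\cdot\curl K\neq0$. Along any line,
\[
\int_0^{L+1}\kappa^2\,ds\ge\int_0^L\Theta(x(s))\,ds .
\]
The flow of $B$ preserves volume on the torus. By Birkhoff's theorem the time average of $\Theta$ is positive at almost every point where $\Theta>0$. By hypothesis, one such point lies on a non-closed line.
\end{proof}

\section{The spectral problem}\label{s:spectral}

\subsection{Definition of the spectrum}
Linearizing \eqref{mhd} about \eqref{wave} gives $U_t=\cL U$ for $U=(\varrho,v,b)$, namely
\begin{equation}\label{lin}
\begin{aligned}
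\varrho_t&=-\varrho'-\dv v,\\
v_t&=-(v-b)'-(v-b)\cdot\nabla B-\varrho K-\nabla(\beta\varrho+B\cdot b),\\
b_t&=\curl\big((v-b)\times B\big).
\end{aligned}
\end{equation}
We work in the energy space $X=\{U\in L^2(\R^3;\C^7):\dv b=0\}$. There the last right-hand side equals $(v-b)'-(v-b)\cdot\nabla B-B\dv v$, and the system is symmetric hyperbolic. So $\cL$ generates a strongly continuous group on $X$.

\begin{definition}[spectral instability]
The wave is \emph{spectrally unstable} if the spectrum $\sigma$ of $\cL$ contains a point $\lambda$ with $\Re\lambda>0$. In that case $\|e^{t\cL}\|\ge e^{t\Re\lambda}$ for all $t\ge0$.
\end{definition}

\subsection{The displacement}
Following Frieman and Rotenberg \cite{FR}, we generate perturbations from a displacement field $\xi$. Put $d=\dv\xi$ and define $U[\xi]=(\varrho,v,b)$ by
\[
\varrho=-d,\qquad v=\lambda\xi+\xi'-\xi\cdot\nabla B,\qquad b=\xi'-\xi\cdot\nabla B-dB=\curl(\xi\times B).
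\]

\begin{lemma}\label{l:disp}
We have $\lambda\xi=v-b+\varrho B$ and $(\lambda-\cL)U[\xi]=(0,\cF\xi,0)$, where
\begin{equation}\label{F}
\cF\xi=\lambda^2\xi+2\lambda\xi'+(dB)'+\nabla\Pi,\qquad \Pi=B\cdot\xi'-(1+\beta)d .
\end{equation}
\end{lemma}

\begin{proof}
We have $v-b=\lambda\xi+dB$, which gives the first claim and the third component. The first component follows from $\dv v=\lambda d+d'$. Since $|B|=1$, we have $\beta\varrho+B\cdot b=\Pi$. In the second component the terms $\lambda\xi\cdot\nabla B$ and $dK$ cancel, leaving \eqref{F}.
\end{proof}

\subsection{Perturbations concentrated on a field line}
Fix a non-closed field line and a conormal, and put $c^2=\beta/(1+\beta)$. Define $\cT(\lambda):H^2(\R)\times H^1(\R)\to L^2(\R)^2$ by
\begin{equation}\label{T}
\cT(\lambda)\begin{pmatrix}\zeta\\ \chi\end{pmatrix}=
\begin{pmatrix}(1-c^2)y'+2\lambda y+\lambda^2\zeta\\
2\lambda(\chi'+\kappa\zeta)+\lambda^2\chi+(1-c^2)\kappa y\end{pmatrix},
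\qquad y=\zeta'-\kappa\chi .
\end{equation}

\begin{proposition}\label{p:packet}
Suppose $\lambda\ne0$ and $\cT(\lambda)$ is not bounded below. Then for each $\delta>0$ there is a family $U_\eps=e^{iS/\eps}(U_0+\eps U_1+\eps^2U_2)\in X$, with smooth compactly supported amplitudes and $\|U_0\|=1$, such that
\[
\limsup_{\eps\to0}\|(\lambda-\cL)U_\eps\|\le\delta .
\]
The support lies in as thin a tube as we please around a segment of the line, and $\nabla S=k$ on that segment. In particular $\lambda\in\sigma$.
\end{proposition}

\begin{proof}
Solving \eqref{T} for $y'$ and $\chi'$ shows that
\[
\|\zeta\|_{H^2}+\|\chi\|_{H^1}\le C_\lambda\big(\|\cT(\lambda)(\zeta,\chi)\|+\|\zeta\|+\|\chi\|+\|y\|\big).
\]
So there are $\zeta,\chi\in C_c^\infty(\R)$ for which the ratio
\begin{equation}\label{ratio}
\|\cT(\lambda)(\zeta,\chi)\|\big/\big(\|\zeta\|+\|\chi\|+\|y\|\big)
\end{equation}
is as small as we like.

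The line is not closed. Hence a neighborhood of the segment carrying $\zeta$ and $\chi$ has coordinates $(s,q)$, where $s$ is the time of flow from the point $x(0)+q$ and $q\perp B(x(0))$ is small. The Jacobian is independent of $s$, because $\dv B=0$. The function $S=k(0)\cdot q$ has $S'=0$, and $\nabla S=k$ on the line. Put $n=\nabla S/|\nabla S|$ and $N=B\times n$. For a cutoff $\psi(q)$, take
\[
\xi=e^{iS/\eps}(\xi_0+\eps f_1n+\eps^2f_2n),\qquad \xi_0=\psi(q)\big(\zeta(s)B+\chi(s)N\big).
\]
Since $\xi_0\perp n$ and $S'=0$, both $e^{-iS/\eps}d=\sum\eps^jd_j$ and $e^{-iS/\eps}\Pi=\sum\eps^j\Pi_j$ are quadratic polynomials in $\eps$. Their first coefficients are
\[
\begin{aligned}
d_0&=\dv\xi_0+i|\nabla S|f_1,&\Pi_0&=B\cdot\xi_0'-(1+\beta)d_0,\\
d_1&=\dv(f_1n)+i|\nabla S|f_2,\qquad&\Pi_1&=B\cdot(f_1n)'-(1+\beta)d_1 .
\end{aligned}
\]
Choose $f_1$ so that $\Pi_0=0$, that is, $d_0=(1-c^2)B\cdot\xi_0'$. Put $W=\lambda^2\xi_0+2\lambda\xi_0'+(d_0B)'$, and choose $f_2$ so that $i|\nabla S|\Pi_1=-n\cdot W$. Both choices are algebraic and preserve compact support. Then
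\[
\cF\xi=e^{iS/\eps}\big((B\cdot W)B+(N\cdot W)N\big)+O(\eps).
\]

With $\kappa=K\cdot N$ throughout the tube, we have
\[
B\cdot\xi_0'=\psi\,(\zeta'-\kappa\chi),\qquad N\cdot\xi_0'=\psi\,(\chi'+\kappa\zeta).
\]
Thus $(B\cdot W,N\cdot W)$ is $\psi$ times the right-hand side of \eqref{T}. No derivative of $\psi$ appears. By Lemma~\ref{l:disp}, $\|U[\xi]\|$ bounds a multiple of $\|\xi\|+\|d\|$. Let $\eps\to0$, and then shrink the support of $\psi$ to $q=0$. In the limit $\|(\lambda-\cL)U[\xi]\|/\|U[\xi]\|$ is at most a fixed multiple of \eqref{ratio}. We take $U_\eps$ to be $U[\xi]$, normalized.
\end{proof}

\subsection{Parallel perturbations of plane waves}
A perturbation of \eqref{plane} is called \emph{parallel} if it depends only on $z$ and $t$. Use the frame
\[
e_\parallel=(\cos\phi,\sin\phi,0),\qquad e_\perp=(-\sin\phi,\cos\phi,0),\qquad e_z,
\]
and write $\xi=\zeta e_\parallel+\chi e_\perp+Ze_z$. In this setting we put $\kappa=\phi'$, and again $y=\zeta'-\kappa\chi$. Then $d=Z'/\mu$ and $\Pi=\eta y-(\eta^2+\beta)Z'/\mu$. The equation $\cF\xi=0$ becomes
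\begin{equation}\label{par}
\begin{aligned}
\tfrac\eta\mu Z''+2\lambda y+\lambda^2\zeta&=0,\\
\tfrac\eta\mu y'+\big(1-\tfrac{\eta^2+\beta}{\mu^2}\big)Z''+2\lambda Z'+\lambda^2Z&=0,\\
2\lambda(\chi'+\kappa\zeta)+\lambda^2\chi+\tfrac\eta\mu\kappa Z'&=0 .
\end{aligned}
\end{equation}
For constant $\kappa$ this gives the dispersion relation of \cite{Der,Gol}.

\section{A related first-order system}\label{s:system}

Both reduced problems have the form
\begin{equation}\label{common}
\begin{gathered}
\by=\bze'-\kappa\chi\be,\qquad (\Id-\bC)\by'+2\lambda\by+\lambda^2\bze=0,\\
2\lambda(\chi'+\kappa\,\be\cdot\bze)+\lambda^2\chi+\kappa\,\be\cdot(\Id-\bC)\by=0,
\end{gathered}
\end{equation}
with $\bC$ symmetric and $\be$ a unit vector.

\emph{Case I: the kernel equation of \eqref{T}.} All quantities are scalar, $\be=1$, and $\bC=c_s^2$ with $c_s=c\in(0,1)$.

\emph{Case II: equations \eqref{par}.} Here $\bze=(\zeta,Z)$, $\be=(1,0)$ and
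\begin{equation}\label{C}
\bC=\begin{pmatrix}1&-\eta/\mu\\-\eta/\mu&(\eta^2+\beta)/\mu^2\end{pmatrix}.
\end{equation}
Since $\det\bC=\beta/\mu^2>0$ and $\det(\bC-\Id)<0$, the eigenvalues are $c_s^2$ and $c_f^2$ with $0<c_s<1<c_f$. These are the slow and fast speeds, in units of the wave speed.

Let $\alpha_s$, and in Case II also $\alpha_f$, be the components of $\be$ along the unit eigenvectors of $\bC$. In Case I, $\alpha_s=1$. In Case II, the identities $|\be|=1$ and $\be\cdot\bC\be=1$ give
\begin{equation}\label{alpha}
\alpha_s^2=\frac{c_f^2-1}{c_f^2-c_s^2},\qquad \alpha_f^2=\frac{1-c_s^2}{c_f^2-c_s^2}.
\end{equation}
Let $c_j$, $j\geq1$, run over the signed speeds $\pm c_s$, and in Case II also $\pm c_f$. Let $\alpha_j$ be the corresponding component of $\be$. Put $a_j=1/(1-c_j)$ and $a_0=1/2$.

\begin{lemma}\label{l:first}
For $\lambda\ne0$, an invertible linear change of unknowns with constant coefficients turns \eqref{common} into
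\begin{equation}\label{sys}
\bw'=(-\lambda\bA+\kappa(s)\bQ)\bw,\qquad \bA=\operatorname{diag}(a_0,a_1,\dots).
\end{equation}
The only nonzero entries of $\bQ$ are
\[
Q_{j0}=-\frac{\alpha_j(1-c_j)}{2c_j},\qquad Q_{0j}=-\frac{\alpha_j(1-c_j)}2,\qquad j\ge1 .
\]
\end{lemma}

\begin{proof}
Put $w_0=\chi$. Consider an eigenvector of $\bC$ with eigenvalue $c^2$, and label the two speeds $\pm c$ by $\pm$. Write the components of $\bze$ and $\by$ along it as $w_++w_-$ and $-\lambda(a_+w_++a_-w_-)$. The first line of \eqref{common} is then equivalent to the equations for $w_\pm$, because
\[
Q_{+0}+Q_{-0}=\alpha,\qquad a_+Q_{+0}+a_-Q_{-0}=0,\qquad (1-c^2)a_\pm^2-2a_\pm+1=0 .
\]
The second line becomes the equation for $w_0$, because $1-\frac12(1-c_j^2)a_j=\frac12(1-c_j)$.
\end{proof}

The numbers $a_j$ are distinct, and the largest is $a_s:=1/(1-c_s)$. In Case I all three are positive. In Case II exactly one of the five is negative, namely $a_f:=1/(1-c_f)$.

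\begin{remark}
Up to a scaling of the unknowns, Case I is a scattering problem of the kind attached to the three-wave interaction \cite{ZM}. Its components are the backward Alfv\'en wave and the two slow waves. The positivity of $\bA$ plays the part of the superluminal condition in \cite{JMMP}.
\end{remark}

\section{Analysis of the fundamental matrix}\label{s:matrix}

Let $\bF(s,\lambda)$ be the fundamental matrix of \eqref{sys} with $\bF(0,\lambda)=\Id$. It is entire in $\lambda$. Since $\tr\bQ=0$,
\begin{equation}\label{abel}
\det\bF(s,\lambda)=e^{-\lambda s\tr\bA}.
\end{equation}
We study the exponents
\[
\gamma_\pm(\lambda)=\limsup_{L\to\infty}\frac1L\log\|\bF(L,\lambda)^{\pm1}\| .
\]
In this section we only assume that $\kappa$ and $\kappa'$ are bounded.

\subsection{Expansion for large real $\lambda$}
Define the positive numbers
\[
\Gamma_s=\frac{\alpha_s^2(1-c_s)^3}{2c_s(1+c_s)},\qquad
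\Gamma_f=\frac{\alpha_f^2(c_f-1)^3}{2c_f(1+c_f)} .
\]

\begin{lemma}\label{l:large}
As $r\to+\infty$,
\begin{align}
\gamma_-(r)&=a_sr+\Gamma_s\mk r^{-1}+O(r^{-2})&&\text{in both cases},\label{gm}\\
\gamma_+(r)&=-a_fr+\Gamma_f\mk r^{-1}+O(r^{-2})&&\text{in Case II}.\label{gp}
\end{align}
\end{lemma}

\begin{proof}
We begin with \eqref{gp}. Let $j$ be the index with $a_j=a_f$, so that $g=\min_{l\ne j}(a_l-a_j)>0$. Take $\lambda=r$ and a real solution with $w_j(0)=1$ and $|w_l(0)|\le1/r$ for $l\neq j$. The ratios $h_l=w_l/w_j$ satisfy
\[
h_l'=-(a_l-a_j)r\,h_l+\kappa\sum_mQ_{lm}h_m-\kappa Q_{j0}h_0h_l,\qquad l\ne j,
\]
where $h_j=1$. The last two terms are bounded as long as all $|h_l|\le1$. For large $r$, a continuity argument therefore gives $|h_l|\le C/r$ for $l\neq j$ and all $s\ge0$. In the equation for $h_0$, those two terms equal $\kappa Q_{0j}+O(1/r)$. Since $\kappa'$ is bounded, it follows that
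\[
h_0(s)=\frac{Q_{0j}\,\kappa(s)}{(a_0-a_j)r}+O\big(r^{-2}+r^{-1}e^{-grs}\big).
\]
Insert this in $(\log w_j)'=-a_jr+\kappa Q_{j0}h_0$, and note that $Q_{j0}Q_{0j}/(a_0-a_j)=\Gamma_f>0$. We find that $\limsup L^{-1}\log|\bw(L)|$ has the expansion \eqref{gp}. The initial vectors considered span the whole space, so the same holds for $\gamma_+(r)$.

The transpose of $\bF^{-1}$ solves \eqref{sys} with $(\bA,\bQ)$ replaced by $(-\bA,-\bQ^{\mathsf T})$. The smallest entry of $-\bA$ is $-a_s$. For its index $j$ we have $Q_{j0}Q_{0j}/(a_j-a_0)=\Gamma_s$. The same argument gives \eqref{gm}.
\end{proof}

\subsection{A Poisson inequality}
The next lemma carries this information back to the imaginary axis. For $\tau<r$ let
\[
P(\omega)=\frac1\pi\,\frac{r-\tau}{(r-\tau)^2+\omega^2}.
\]

\begin{lemma}\label{l:poisson}
For $0<\tau<r$,
\begin{equation}\label{poisson}
\gamma_-(r)-a_sr\le\int_\R\big(\gamma_-(\tau+i\omega)-a_s\tau\big)P(\omega)\,d\omega .
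\end{equation}
\end{lemma}

\begin{proof}
As in Scott's substitution, we remove an exponential factor. The function
\[
u_L(\lambda)=L^{-1}\log\big\|e^{-a_s\lambda L}\bF(L,\lambda)^{-1}\big\|
\]
is subharmonic. For $\Re\lambda\ge0$, every solution of \eqref{sys} satisfies $|\bw|'\ge-(a_s\Re\lambda+C)|\bw|$, with $C=\|\bQ\|\sup|\kappa|$. Hence $u_L\le C$ in that half-plane, and so $u_L(r)\le\int u_L(\tau+i\omega)P(\omega)\,d\omega$. Let $L\to\infty$ along a sequence realizing $\gamma_-(r)$, and apply Fatou's lemma to $C-u_L$.
\end{proof}

\begin{proposition}\label{p:growth}
In Case I, if $\mk>0$, then $\gamma_+(\lambda)>0$ for some $\lambda$ with $\Re\lambda>0$.
\end{proposition}

\begin{proof}
For a $3\times3$ matrix, $\|\bF^{-1}\|\le\|\bF\|^2/|\det\bF|$. By \eqref{abel},
\[
\gamma_-(\lambda)\le2\gamma_+(\lambda)+\tr\bA\,\Re\lambda .
\]
Suppose $\gamma_+\le0$ whenever $\Re\lambda>0$. Then \eqref{poisson} gives $\gamma_-(r)-a_sr\le(\tr\bA-a_s)\tau$ for all $0<\tau<r$. Letting $\tau\to0$ gives $\gamma_-(r)\le a_sr$. This contradicts \eqref{gm} for large $r$.
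\end{proof}

\section{Spectral instability}\label{s:3d}

In Case I all solutions of \eqref{sys} decay when $\lambda$ is large and positive. By Proposition~\ref{p:growth}, some solution grows at another point of the right half-plane. We now show that there is spectrum in between.

\begin{theorem}\label{t:3d}
Let $B$ satisfy Assumption~\ref{ass} and have an active field line. Then for every $\beta>0$ there is $\lambda$ with $\Re\lambda>0$ at which $\cT(\lambda)$ is not bounded below. Consequently the wave \eqref{wave} is spectrally unstable.
\end{theorem}

\begin{proof}
Suppose that $\cT(\lambda)$ is bounded below at every point of $\C_+=\{\Re\lambda>0\}$.

By Lemma~\ref{l:first}, the equation $\cT(\lambda)(\zeta,\chi)=F$ is equivalent to \eqref{sys} with a source that is a constant matrix times $F$. All $a_j$ are positive, so for large real $\lambda$ the forward propagator of \eqref{sys} decays exponentially and uniformly. Duhamel's integral from $-\infty$ then inverts $\cT(\lambda)$. The solution vanishes for $s<0$ if $F$ does.

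The set of $\lambda\in\C_+$ where $\cT(\lambda)$ is invertible is open. It is also closed in $\C_+$. Indeed, a lower bound at one point persists nearby and bounds the inverses there, and a Neumann series then gives invertibility at that point. So $\cT(\lambda)^{-1}$ exists and is analytic throughout $\C_+$.

Let $F$ vanish for $s<0$. The restriction of $\cT(\lambda)^{-1}F$ to $s<0$ is analytic in $\lambda$ and vanishes for large real $\lambda$. It therefore vanishes for all $\lambda\in\C_+$.

Now fix $\lambda\in\C_+$, and let $(\zeta,\chi)$ be any solution of \eqref{common}. Choose a smooth function $\theta$ equal to $0$ for $s\le0$ and to $1$ for $s\ge1$. Applying the differential expression \eqref{T} to $(\theta\zeta,\theta\chi)$ gives a function $F$ supported in $[0,1]$. Both $(\theta\zeta,\theta\chi)$ and $\cT(\lambda)^{-1}F$ solve the same ordinary differential equation and vanish for $s<0$. Hence they coincide, and $(\theta\zeta,\theta\chi)\in H^2\times H^1$.

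Thus every solution of \eqref{sys} is bounded for $s\ge0$, and $\gamma_+\le0$ on $\C_+$. This contradicts Proposition~\ref{p:growth}. The last claim follows from Proposition~\ref{p:packet}.
\end{proof}

\section{An instability index for parallel perturbations}\label{s:index}

For parallel perturbations the forward fast wave outruns the Alfv\'en wave, so one solution of \eqref{sys} grows even when $\lambda$ is large. Instability then depends on a competition between the slow and the fast wave.

\begin{definition}[decay index]
Let $c_s^2<c_f^2$ be the eigenvalues of \eqref{C}. The \emph{decay index} of a plane wave is
\[
\iota=\sgn\big(R(c_s)-R(c_f)\big),\qquad R(c)=\frac1c\Big(\frac{1-c}{1+c}\Big)^2 .
\]
\end{definition}

The index depends on $\beta$ and on the amplitude, but not on the profile $\phi$.

\begin{lemma}\label{l:index}
We have $\iota=\sgn(\Gamma_s-\Gamma_f)$. Moreover, $\iota=1$ if $\beta\le\mu^2$. For each fixed $\beta$, we also have $\iota=1$ when the amplitude $\eta/\mu$ is large enough.
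\end{lemma}

\begin{proof}
By \eqref{alpha},
\[
\Gamma_s-\Gamma_f=\frac{(1-c_s^2)(c_f^2-1)}{2(c_f^2-c_s^2)}\big(R(c_s)-R(c_f)\big).
\]
The function $cR(c)$ is invariant under $c\mapsto1/c$ and increases for $c>1$. If $\beta\le\mu^2$, then $c_sc_f=\sqrt\beta/\mu\le1$. Hence $c_sR(c_s)\ge c_fR(c_f)$, and so $R(c_s)>R(c_f)$. Finally, as $\mu\to0$ we have $c_f\to\infty$ and $c_s^2\to\beta/(1+\beta)$. So $R(c_f)\to0$, while $R(c_s)$ has a positive limit.
\end{proof}

\begin{theorem}\label{t:par}
If a periodic plane wave has $\iota=1$, then \eqref{lin} has a nonzero parallel solution $e^{\lambda t}U(s)$ with $\Re\lambda>0$. The function $U$ is smooth, and its period is an integer multiple of $T$.
\end{theorem}

\begin{proof}
We are in Case II, with $\kappa=\phi'$ periodic and $\mk>0$. Let $\nu_1,\dots,\nu_5$ be the eigenvalues of the monodromy matrix $\bM(\lambda)=\bF(T,\lambda)$, in order of decreasing modulus. Then
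\[
T\gamma_+=\log|\nu_1|,\qquad T\gamma_-=-\log|\nu_5| .
\]
Suppose that no $\nu_j$ lies on the unit circle for any $\lambda\in\C_+$. Then the number of multipliers outside the circle is constant on $\C_+$.

To find this number, take $\lambda$ large and real and replace $\kappa$ by $\vartheta\kappa$, with $0\le\vartheta\le1$. The form $\sum_j(\sgn a_j)|w_j|^2$ decreases strictly along nonzero solutions. So no multiplier has modulus one for any $\vartheta$. At $\vartheta=0$ the multipliers are $e^{-a_j\lambda T}$, and exactly one lies outside the circle.

Hence $|\nu_1|>1>|\nu_2|$ on $\C_+$. It follows that $\nu_1$ is analytic and $\gamma_+$ is a positive harmonic function. By \eqref{gp} we have $\gamma_+(r)/r\to-a_f$. The Herglotz representation in the half-plane $\Re\lambda>\tau$ therefore reads
\[
\int_\R\gamma_+(\tau+i\omega)P(\omega)\,d\omega=\gamma_+(r)+a_f(r-\tau).
\]
Also $|\nu_2\nu_3\nu_4|<1$, so \eqref{abel} gives $\gamma_-\le\gamma_++\tr\bA\,\Re\lambda$. Insert these facts in \eqref{poisson} and let $\tau\to0$. The result is
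\[
\gamma_-(r)-a_sr\le\gamma_+(r)+a_fr,\qquad r>0 .
\]
By Lemma~\ref{l:large} this forces $\Gamma_s\le\Gamma_f$, contrary to $\iota=1$.

So $\det(\bM(\lambda)-e^{i\theta}\Id)$ has a zero in $\C_+$ for some real $\theta$. This entire function of $\lambda$ does not vanish for large real $\lambda$. By Hurwitz's theorem a zero in $\C_+$ persists for nearby $\theta$, and we may take $\theta/2\pi$ rational. The corresponding Floquet solution gives a periodic $\xi\ne0$ with $\cF\xi=0$. By Lemma~\ref{l:disp}, $U=U[\xi]$ is nonzero and $\cL U=\lambda U$.
\end{proof}

\section{Nonlinear instability of plane waves}\label{s:nonlinear}

Let $w$ denote the difference between a solution of \eqref{mhd} and the wave \eqref{wave}. We use the standard local theory of symmetrizable hyperbolic systems. In particular, in dimension $D$ a smooth solution continues as long as $w$ stays small in $H^m$, where $m>1+D/2$.

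\subsection{Arbitrary sound speed}
The first result uses high-frequency data, an approach familiar for the Euler equations \cite{Koch}.

\begin{theorem}\label{t:Hm}
Consider a periodic plane wave, any $\beta>0$ and an integer $m\ge3$. There is $\delta_0>0$ with the following property. For each small $\delta>0$, some solution with $w(0)\in C_c^\infty(\R^3)$ and $\|w(0)\|_{H^m}\le\delta$ reaches $\|w\|_{H^m}=\delta_0$ within a time $O(|\log\delta|)$.
\end{theorem}

\begin{proof}
Choose $\delta_0$ so small that solutions continue while $\|w\|_{H^m}\le\delta_0$. Take the field line of Proposition~\ref{p:active}(i), and $\lambda$ from Theorem~\ref{t:3d}. The packets of Proposition~\ref{p:packet} can be chosen with $\frac12\le|\nabla S|\le2/\mu$ on their support. For each packet and all small $\eps$,
\[
\|U_\eps\|_{H^m}\le C_1\eps^{-m},\qquad \|U_\eps\|_{H^{-m}}\le C_1\eps^{m},
\]
where $C_1$ depends only on $m$ and $\mu$. Also $\langle\overline{U_\eps},U_\eps\rangle\to0$ as $\eps\to0$.

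Define $t_*$ by $e^{t_*\Re\lambda}=8C_1^2\delta_0/\delta$. By Duhamel's formula we can choose the packet so that $\|e^{t_*\cL}U_\eps-e^{\lambda t_*}U_\eps\|\le\frac1{10}$ for small $\eps$. Take $w(0)=\delta C_1^{-1}\eps^m\Re U_\eps$, and suppose that $\|w\|_{H^m}\le\delta_0$ on $[0,t_*]$ for a sequence $\eps\to0$.

The $L^2$ energy estimate gives $\|w\|=O(\eps^m)$ on $[0,t_*]$. By interpolation, the nonlinear terms are bounded in $L^2$ by
\[
C\|w\|_{L^\infty}\|w\|_{H^1}=O(\eps^{2m-5/2})=o(\eps^m).
\]
So $w(t_*)=e^{t_*\cL}w(0)+o(\eps^m)$ in $L^2$. For small $\eps$ this yields
\[
|\langle w(t_*),U_\eps\rangle|\ge\tfrac14\delta C_1^{-1}\eps^me^{t_*\Re\lambda}=2C_1\delta_0\eps^m .
\]
But the left side is at most $\|w(t_*)\|_{H^m}\|U_\eps\|_{H^{-m}}\le C_1\delta_0\eps^m$, a contradiction.
\end{proof}

\subsection{Waves of index one}
When $\iota=1$ we obtain more. The density departs from a constant, so the solution moves away from the whole family \eqref{wave}.

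\begin{theorem}\label{t:L2}
Suppose a periodic plane wave has $\iota=1$. There are $\delta_0>0$ and a smooth parallel perturbation $w_*$, whose period is a multiple of $T$, with the following property. For each small $\delta>0$, the solution with $w(0)=\delta w_*$ stays smooth up to a time $t_\delta=O(|\log\delta|)$ at which
\[
\|\rho(t_\delta)-1\|_{L^2(\text{one period})}\ge\delta_0 .
\]
\end{theorem}

\begin{proof}
We work with parallel perturbations having the period given by Theorem~\ref{t:par}, and with $b_z=0$.

\emph{Step 1: the linear group.} In the frame $(e_\parallel,e_\perp,e_z)$, the first-order part of \eqref{lin} has constant coefficients. It splits into a block for $(\varrho,v_z,v_\parallel,b_\parallel)$, with speeds $1\pm c_s$ and $1\pm c_f$, and a block for $(v_\perp,b_\perp)$, with speeds $0$ and $2$. The terms of order zero are proportional to $\phi'$ and map each block into the other. In characteristic variables, therefore,
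\[
\cL=-\mathbf D\,\partial_s+\mathbf E(s),
\]
where $\mathbf D$ is constant and diagonal with distinct entries, and $\mathbf E$ has zero diagonal.

Let $\mathcal S(t)=e^{-t\mathbf D\partial_s}$, and consider $\int_0^t\mathcal S(t-t')\mathbf E\,\mathcal S(t')\,dt'$. The entries of $\mathbf D$ are distinct. So each Fourier mode of $\mathbf E$ contributes a frequency shift times a multiplier that is $O(1/|l|)$ at frequency $l$. This operator is thus compact on every $H^m$ and norm continuous in $t$. The later terms of the Dyson series inherit both properties. Hence $e^{t\cL}-\mathcal S(t)$ is compact, and the essential spectral radius of $e^{\cL}$ on $H^m$ is at most $1$.

By Theorem~\ref{t:par}, the spectral radius exceeds $1$. It is therefore attained at an eigenvalue $e^\lambda$ of finite multiplicity, where $\lambda$ is an eigenvalue of $\cL$. Eigenfunctions with $\lambda\neq0$ are smooth, because the component of speed zero is an algebraic combination of the others. So there is an eigenpair $(\lambda,\varphi)$ for which $\Lambda=\Re\lambda>0$ is the growth bound of $e^{t\cL}$ on every $H^m$.

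The density component of $\varphi$ is not identically zero. Otherwise \eqref{lin} gives $v_z'=0$, and integrating the $z$-momentum equation gives $v_z=0$. The transverse equations then give $\lambda(v-b)=-2(v-b)'$. By periodicity $v=b$, and then $\lambda b=0$, so $\varphi=0$.

\emph{Step 2: the nonlinear solution.} We follow Grenier \cite{Gre}. Put $w_1=\Re(e^{\lambda t}\varphi)$ and $w_*=w_1(0)$, taking $\varphi$ real if $\lambda$ is real. Determine $w_2,\dots,w_n$, with zero initial values, by matching powers of $\delta$ in $w^a=\sum_{j\le n}\delta^jw_j$. By induction, the source for $w_j$ is $O(e^{j\Lambda t})$ in every $H^m$. Since $j\Lambda>\Lambda$, Step 1 gives the same bound for $w_j$. Put $\vartheta=\delta e^{\Lambda t}$. For small $\vartheta$, $w^a$ solves the equations with an error $O(\vartheta^{n+1})$ in $H^2$.

Let $E$ be the symmetrized $H^2$ norm of $w-w^a$. As long as $\|w^a\|_{H^3}+E$ stays below a fixed small constant, the energy estimate gives
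\[
dE/dt\le C_0E+C_n\vartheta^{n+1},
\]
with $C_0$ independent of $n$. Choose $n$ with $(n+1)\Lambda>C_0$. Then $E=O(\vartheta^{n+1})$. By continuity, the solution exists and $w=\delta w_1+O(\vartheta^2)$ until $\vartheta$ reaches a constant independent of $\delta$.

Every time interval of some fixed length contains a point where the density component of $\delta w_1$ has norm at least $c_0\vartheta$, with $c_0>0$ fixed. Take $t_\delta$ to be such a point, with $\vartheta$ comparable to a sufficiently small fixed constant.
\end{proof}

\section{Summary of instability results}\label{s:summary}

\begin{theorem}[instability of Alfv\'en waves]\label{t:summary}
Let $B$ satisfy Assumption~\ref{ass}, and let $\beta>0$ be arbitrary.
\begin{itemize}
\item[(i)] Every periodic plane wave is spectrally unstable. It is also nonlinearly unstable in $H^m(\R^3)$ for every integer $m\ge3$.
\item[(ii)] If a periodic plane wave has $\iota=1$, in particular if $\beta\le\mu^2$, then it has a growing parallel normal mode. Arbitrarily small smooth periodic perturbations then produce density fluctuations of a fixed size in $L^2$.
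\item[(iii)] Let $B$ be periodic in three directions, and put $K=B\cdot\nabla B$. Suppose that either
\begin{itemize}
\item[(a)] $B$ has no closed field lines in $\R^3$, or
\item[(b)] $B$ is real analytic and has nonzero mean.
\end{itemize}
Then the wave is spectrally unstable unless $K\cdot\curl K\equiv0$.
\end{itemize}
\end{theorem}

\begin{proof}
Statement (i) follows from Proposition~\ref{p:active}(i) and Theorems~\ref{t:3d} and \ref{t:Hm}. Statement (ii) follows from Lemma~\ref{l:index} and Theorems~\ref{t:par} and \ref{t:L2}.

For (iii), by Theorem~\ref{t:3d} it suffices to check the hypothesis of Proposition~\ref{p:active}(ii). In case (a) this is immediate. In case (b), the analytic function $K\cdot\curl K$ is nonzero almost everywhere. The time average of $B$ vanishes on every closed line. By Birkhoff's theorem its space average is the mean of $B$, which is nonzero. So the non-closed lines fill a set of positive measure.
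\end{proof}

\section{Extensions}\label{s:ext}

\subsection{Entropy and non-periodic waves}
Solutions with constant entropy form an invariant class for the full equations of ideal magnetohydrodynamics. The instabilities found above therefore occur in that system too.

Theorem~\ref{t:3d} does not use periodicity. Let $B$ have the form \eqref{plane}, where the derivatives of $\phi$ are bounded and $\phi'$ has positive upper mean square. The conormals $(1,0,-B_1/\mu)$ and $(0,1,-B_2/\mu)$ give two functions $\kappa$ whose squares add up to at least $\eta^2\phi'^2$. One of them is therefore active. So plane waves with quasi-periodic or random phase of this kind are also spectrally unstable.

\subsection{Cases not covered}
Where $K\ne0$, the identity $K\cdot\curl K=0$ says that $K$ is normal to a family of surfaces. The field lines are then geodesics on these surfaces. An example is a straight twisted flux tube with circular symmetry, which is invariant along its axis and does not propagate. We do not decide the stability of all such fields, or of fields whose lines are almost all closed.

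A plane wave with $\iota\le0$ is unstable by Theorem~\ref{t:summary}(i), but our proof uses oblique perturbations. We do not know whether such a wave must also have a growing parallel mode, as the monochromatic wave does \cite{RS}.

\begin{thebibliography}{99}

\bibitem{BH} A. Barnes and J. V. Hollweg, \emph{Large-amplitude hydromagnetic waves}, J. Geophys. Res. 79 (1974), 2302--2318.

\bibitem{BD} J. W. Belcher and L. Davis, \emph{Large-amplitude Alfv\'en waves in the interplanetary medium, 2}, J. Geophys. Res. 76 (1971), 3534--3563.

\bibitem{BCMV} M. Berti, L. Corsi, A. Maspero and P. Ventura, \emph{Infinitely many isolas of modulational instability for Stokes waves}, arXiv:2405.05854.

\bibitem{BFM} R. Bianchini, L. Franzoi and A. Maspero, \emph{Nonlinear instability of internal waves in the two-dimensional Boussinesq equations}, arXiv:2612.05988.

\bibitem{Borg} G. Borg, \emph{Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe}, Acta Math. 78 (1946), 1--96.

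\bibitem{Cha} S. Chandrasekhar, \emph{On the stability of the simplest solution of the equations of hydromagnetics}, Proc. Nat. Acad. Sci. USA 42 (1956), 273--276.

\bibitem{CD} R. H. Cohen and R. L. Dewar, \emph{On the backscatter instability of solar wind Alfv\'en waves}, J. Geophys. Res. 79 (1974), 4174--4178.

\bibitem{CHT} J. W. Connor, R. J. Hastie and J. B. Taylor, \emph{High mode number stability of an axisymmetric toroidal plasma}, Proc. Roy. Soc. London A 365 (1979), 1--17.

\bibitem{DZ} L. Del Zanna, \emph{Parametric decay of oblique arc-polarized Alfv\'en waves}, Geophys. Res. Lett. 28 (2001), 2585--2588.

\bibitem{Der} N. F. Derby, \emph{Modulational instability of finite-amplitude, circularly polarized Alfv\'en waves}, Astrophys. J. 224 (1978), 1013--1016.

\bibitem{FV} S. Friedlander and M. M. Vishik, \emph{On stability and instability criteria for magnetohydrodynamics}, Chaos 5 (1995), 416--423.

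\bibitem{FR} E. Frieman and M. Rotenberg, \emph{On hydromagnetic stability of stationary equilibria}, Rev. Mod. Phys. 32 (1960), 898--902.

\bibitem{GO} A. A. Galeev and V. N. Oraevskii, \emph{The stability of Alfv\'en waves}, Soviet Phys. Dokl. 7 (1963), 988.

\bibitem{Gol} M. L. Goldstein, \emph{An instability of finite amplitude circularly polarized Alfv\'en waves}, Astrophys. J. 219 (1978), 700--704.

\bibitem{Gre} E. Grenier, \emph{On the nonlinear instability of Euler and Prandtl equations}, Comm. Pure Appl. Math. 53 (2000), 1067--1091.

\bibitem{HL} E. Hameiri and P. Laurence, \emph{The ballooning spectrum of rotating plasmas}, J. Math. Phys. 25 (1984), 396--405.

\bibitem{Her} M. R. Herman, \emph{Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2}, Comment. Math. Helv. 58 (1983), 453--502.

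\bibitem{JMMP} C. K. R. T. Jones, R. Marangell, P. D. Miller and R. G. Plaza, \emph{Spectral and modulational stability of periodic wavetrains for the nonlinear Klein--Gordon equation}, J. Differential Equations 257 (2014), 4632--4703; arXiv:1312.1132.

\bibitem{Kas} J. C. Kasper et al., \emph{Alfv\'enic velocity spikes and rotational flows in the near-Sun solar wind}, Nature 576 (2019), 228--231.

\bibitem{Koch} H. Koch, \emph{Transport and instability for perfect fluids}, Math. Ann. 323 (2002), 491--523.

\bibitem{Kot} S. Kotani, \emph{Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schr\"odinger operators}, in Stochastic Analysis (Katata/Kyoto, 1982), North-Holland, 1984, 225--247.

\bibitem{MV} F. Malara and M. Velli, \emph{Parametric instability of a large-amplitude nonmonochromatic Alfv\'en wave}, Phys. Plasmas 3 (1996), 4427--4433.

\bibitem{NRS} P. Noble, L. M. Rodrigues and C. Sun, \emph{Spectral instability of small-amplitude periodic waves of the electronic Euler--Poisson system}, Nonlinearity 36 (2023), 4615--4640.

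\bibitem{RS} M. S. Ruderman and D. Simpson, \emph{The stability of parallel-propagating circularly polarized Alfv\'en waves revisited}, J. Plasma Phys. 70 (2004), 143--153.

\bibitem{Sco} A. C. Scott, \emph{Waveform stability on a nonlinear Klein--Gordon equation}, Proc. IEEE 57 (1969), 1338--1339.

\bibitem{Ten} A. Tenerani et al., \emph{Magnetic field kinks and folds in the solar wind}, Astrophys. J. Suppl. Ser. 246 (2020), 32.

\bibitem{VG} A. F. Vi\~nas and M. L. Goldstein, \emph{Parametric instabilities of circularly polarized large-amplitude dispersive Alfv\'en waves: excitation of obliquely-propagating daughter and side-band waves}, J. Plasma Phys. 46 (1991), 129--152.

\bibitem{ZM} V. E. Zakharov and S. V. Manakov, \emph{The theory of resonance interaction of wave packets in nonlinear media}, Soviet Phys. JETP 42 (1975), 842--850.

\end{thebibliography}

\end{document}
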